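\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newenvironment{defi}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notation}. }{\par\medskip}
\newenvironment{ques}{\par\medskip\noindent{\sc Question}. }{\par\medskip}

\def\R{\mathbb{R}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\def\ci{{\mathcal I}}
\def\ce{{\mathcal E}}
\def\ch{{\mathcal H}}
\def\cm{{\mathcal M}}
\def\eps{\varepsilon}
\def\id{{\rm id}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Differentiable choices of weak K.A.M. solutions]{Differentiable choices of weak K.A.M. solutions of twist maps}
\author{Claude}
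\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Zavidovique proved that the weak K.A.M. solutions $u_c$ of an exact symplectic twist map can be chosen Lipschitz in the cohomology class $c$. We improve Lipschitz to differentiable, and we find exactly when it can be improved to $C^1$. In particular:
\begin{itemize}
\item every $C^1$ twist map has an ordered choice that is strictly differentiable in $c$, with values in $L^s$ for all $s<\infty$, outside an explicit countable set where no choice is;
\item the derivative is an angle variable; at an irrational rotation number it exists in the uniform norm and is given by the Mather measure;
\item real analytic and generic twist maps have a $C^1$ choice with values in $L^s$, and some $C^\infty$ twist maps have none;
\item there is a $C^0$-integrable twist map of class $C^1$ with a Denjoy counterexample on one leaf, which answers a question of the same authors.
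\end{itemize}
\end{abstract}

\maketitle

\section{Introduction and Main Results.}

For an integrable twist map, the solutions $c\theta+u(\theta,c)$ of the Hamilton-Jacobi equation generate action-angle coordinates. The derivative in $\theta$ gives the invariant curves and the derivative in $c$ gives the angle. For a general exact symplectic twist diffeomorphism (ESTwD), weak K.A.M. theory keeps the first half of this picture, with backward invariant pseudographs in place of the curves. The second half requires regularity in $c$, and Arnaud and Zavidovique asked in \cite{AZ0} how regular a choice of weak K.A.M. solutions can be. They proved in \cite{AZ} that an ordered Lipschitz choice always exists, and they obtained the angle when the map is $C^0$-integrable, i.e. when the annulus is foliated by continuous invariant graphs \cite{AZ1}.

Here we obtain the angle without integrability. One would like every ESTwD to have a $C^1$ choice, at least with values in $L^s(\T)$. We show that
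\begin{itemize}
\item this is true for analytic maps and for generic maps, and false for some $C^\infty$ maps;
\item the only obstruction is read on the Peierls barriers of the rational rotation numbers;
\item the angle need not be injective, even for $C^0$-integrable maps.
\end{itemize}

\subsection{Main results}
Let $f$ be a $C^1$ ESTwD of $\A=\T\times\R$, with lift $F$ and generating function $S$. We denote by $\alpha$ Mather's function and by $\rho=\alpha'$ the rotation number.\footnote{Precise definitions are in Section \ref{Sirr}.} We use the following vocabulary.
\begin{itemize}
\item A {\em selection} is a family $(u_c)_{c\in\R}$, where $u_c=u(\cdot,c)$ is a weak K.A.M. solution at cohomology $c$ and $\int_\T u_c=0$. It is {\em ordered} if $c+u_c'\leq c'+u_{c'}'$ almost everywhere whenever $c\leq c'$. Up to the choice of additive constants, \cite[Theorem 1.2]{AZ} says that an ordered selection exists and is Lipschitz in $c$.
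\item A map $c\mapsto v_c$ is {\em strictly differentiable} at $c_0$ if $(v_{c'}-v_c)/(c'-c)$ has a limit when $c\neq c'$ both tend to $c_0$. This holds at every point if and only if the map is $C^1$. A property holds {\em in the sense of distributions} if it holds for $c\mapsto\int\varphi v_c$ for all $\varphi\in C^\infty(\T)$.
\item $\ci$ is the set of $c$ such that $\rho^{-1}(\rho(c))=\{c\}$. It contains all classes with irrational rotation number. The other level sets of $\rho$ are called {\em plateaus}.
\item For $p/q$ in lowest terms, $q>0$, the {\em Peierls barrier} is
$$P_{p/q}(x)=S_q(x,x+p)-\min_y S_q(y,y+p),$$
where $S_q(x,y)$ is the minimum of $\sum_{i=0}^{q-1}S(x_i,x_{i+1})$ over sequences with $x_0=x$, $x_q=y$. Its zero set in $\T$ is the projected Mather set $\cm(p/q)$.
\end{itemize}

\begin{defi}
The number $p/q$ is {\em tame} if $P_{p/q}\equiv0$, or if the following two conditions hold:
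\begin{itemize}
\item the zero set of $P_{p/q}$ has empty interior;
\item the probability measures on $\T$ with density proportional to $(E+P_{p/q})^{-1/2}$ converge weakly as $E\to0^+$.
\end{itemize}
We denote by $\ce$ the set of endpoints of the plateaus $\rho^{-1}(p/q)$ with $p/q$ not tame. It is at most countable and does not meet $\ci$.
\end{defi}

\begin{theorem}\label{Tmain}
Every $C^1$ ESTwD has an ordered selection $u$ such that:
\begin{enumerate}
\item at every point of $\R\setminus\ce$, the map $c\mapsto u_c$ is strictly differentiable with values in $L^s(\T)$, for all $1\leq s<\infty$;
\item at every point of $\ci$, it is strictly differentiable with values in $C^0(\T)$;
\item for $c\notin\ce$, the function $h_c(x)=x+\frac{\partial u}{\partial c}(x,c)$ is non-decreasing. If $h_c$ is continuous at $x_0$ and $(x_n)_{n\leq0}$ is calibrated for $u_c$, then
$$\forall n\leq0,\quad h_c(x_n)=h_c(x_0)+n\rho(c);$$
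\item if $\rho(c)\notin\Q$, then $dh_c$ is the projection on $\T$ of the Mather measure.
\end{enumerate}
Conversely, no selection is strictly differentiable at a point of $\ce$, even in the sense of distributions.
\end{theorem}

This settles the question of $C^1$ choices.

\begin{theorem}\label{TC1}
For a $C^1$ ESTwD $f$, the following are equivalent:
\begin{enumerate}
\item some selection is $C^1$ in the sense of distributions;
\item some ordered selection belongs to $C^1\big(\R,L^s(\T)\big)$ for all $1\leq s<\infty$;
\item every rational number is tame.
\end{enumerate}
They hold if $f$ is real analytic. They hold if all minimizing periodic orbits are hyperbolic.\footnote{These orbits have real positive multipliers (Lemma \ref{LA}), so this condition is generic \cite{Rob}.} They fail for some $C^\infty$ ESTwDs.
\end{theorem}

The main tool is that, near any resonance, Mather measures are distributed like the time spent by a pendulum with potential $-P_{p/q}$. For $y\in\cm(p/q)$, consider $DF^q$ at the minimizing periodic point above $y$. Let $1/k(y)>0$ be its upper right entry and $e^{\pm\lambda(y)}$ its eigenvalues, with $\lambda(y)\geq0$. Set
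$$\kappa(y)=\sqrt{2k(y)}\;\frac{\sinh(\lambda(y)/2)}{\lambda(y)},$$
which means $\sqrt{k(y)/2}$ if $\lambda(y)=0$. Extend $\kappa$ in any way to a positive continuous function on $\T$ and define, for $E>0$,
$$m_E=\frac{\kappa(x)\,dx}{\sqrt{E+P_{p/q}(x)}},\qquad Z(E)=m_E(\T).$$

\begin{theorem}\label{Tres}
Let $f$ be a $C^1$ ESTwD. Let $[a,b]=\rho^{-1}(p/q)$, where $a\leq b$, and let $E(c)=q\big(\alpha(c)-\alpha(a)\big)-p(c-a)$. Let $\mu_c$ be the projection of any Mather measure with rotation number $\rho(c)$. When $c\notin[a,b]$ tends to $a$ or to $b$,
$$|q\rho(c)-p|\;Z\big(E(c)\big)\longrightarrow1\qquad\text{and}\qquad \mu_c-\frac{m_{E(c)}}{Z\big(E(c)\big)}\longrightarrow0\quad\text{weakly.}$$
\end{theorem}

The next statement shows that neither the space $L^s$ nor the class $C^1$ can be improved in general in Theorem \ref{TC1}.

\begin{theorem}\label{Tsharp}
Let $f$ be a $C^1$ ESTwD.
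\begin{enumerate}
\item There is a selection for which $\frac{\partial u}{\partial c}(\theta,c)$ exists at every point if and only if $f$ is $C^0$-integrable.
\item If the minimizing periodic orbits of some rotation number $p/q$ are all hyperbolic, then no selection is of class $C^{1,\gamma}_{\rm loc}$ for any $\gamma>0$, even in the sense of distributions.
\end{enumerate}
\end{theorem}

When $f$ is $C^0$-integrable, $h_c$ semi-conjugates the dynamics on a leaf to a rotation \cite[Theorem 1.6]{AZ}. The following question is raised in \cite{AZ0}, in the same class of $C^1$ maps.

\begin{ques}
Is $h_c$ then a conjugacy, or can a leaf carry a Denjoy counterexample?
\end{ques}

\begin{theorem}\label{TDenjoy}
There is a $C^0$-integrable ESTwD of class $C^1$ whose restriction to one leaf has an irrational rotation number and a wandering interval. In particular it has no $C^0$ Arnol'd-Liouville coordinates.
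\end{theorem}

Our example is $C^\infty$ away from this leaf. We do not know whether there is one of class $C^2$.

\subsection{A double well}\label{sswell}
Let $S(x,y)=\frac12(y-x)^2+V(x)$, where $V$ is periodic and $\min V=0$. Then $P_0=V$ and $k=1$. Assume that $V$ has exactly two zeros $y_1,y_2$ in $\T$, both non-degenerate, so that $2\cosh\lambda_i=2+V''(y_i)$. By Theorem \ref{Tres}, when $c$ approaches $[a,b]=\rho^{-1}(0)$ from outside, the Mather measures converge to the probability $\nu$ that gives $y_i$ a weight proportional to $1/\lambda_i$.

For $a<c<b$, the pseudograph selected in \cite{AZ} has one vertical bar in each of the two gaps between $y_1$ and $y_2$. As $c$ increases, the bars cross the gaps from left to right, and $dh_c$ is a sum of two Dirac masses sitting at the bars. Their weights do not depend on $c$. Hence the limits of $dh_c$ at $a$ and at $b$ differ by exchanging $y_1$ and $y_2$, and this selection is not $C^1$ if $\lambda_1\neq\lambda_2$. In Theorem \ref{Tmain} we adjust the speeds of the bars so that both limits are $\nu$.

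\subsection{Further comments and related results}
\begin{itemize}
\item {\bf Theorem \ref{Tmain}.} The best general result known to us is the Lipschitz selection of \cite{AZ}; see also the book \cite{Zav}. Zhang \cite{Zha} obtained a $\frac12$-H\"older family after a change of parameter. The description of solutions in a plateau by moving bars is found in both \cite{AZ} and \cite{Zha}. The idea that difference quotients in $c$ are weak angle variables is due to Evans and Gomes \cite{EG}. The circle dynamics attached to one solution is studied in \cite{DS}, and the dependence of Mather measures on parameters at a Diophantine K.A.M. torus in \cite{SZZ}.
\item {\bf Theorem \ref{TC1}} is specific to the annulus. In higher dimension there may be no continuous selection, see \cite{MTY} and the remark attributed to Bernard in \cite[Appendix A]{AZ}.
\item {\bf Theorem \ref{Tres}.} In the hyperbolic case, exponential bounds for the flatness of Mather's $\beta$ function at a rational go back to Aubry; see Shi and Xue \cite{SX} and the references there. Our statement is for a fixed $p/q$, gives an equivalent, and allows any degeneracy.
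\item {\bf Theorem \ref{TDenjoy}.} Invariant curves with Denjoy dynamics were built by Herman \cite{Her}; see also \cite{Arn,Wan}. These constructions give a single curve and not a foliation. We use the approximation by conjugation of Anosov and Katok \cite{AK}, together with the logarithmic cut-off of linear maps that is customary in $C^1$ dynamics. The analogous problem for Tonelli flows is recalled as open in \cite{ASZ}, and we do not address it.
\end{itemize}

\subsection{Content of the different sections}
\begin{itemize}
\item Section \ref{Sirr} recalls the results we use and treats irrational rotation numbers;
\item Theorem \ref{Tres} is proved in Section \ref{Sres};
\item Theorems \ref{Tmain}, \ref{TC1} and \ref{Tsharp} are proved in Section \ref{Smain};
\item Section \ref{SDenjoy}, which is independent of the others, proves Theorem \ref{TDenjoy};
\item Appendix \ref{App} contains the $C^\infty$ examples of Theorem \ref{TC1}.
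\end{itemize}

\section{Weak K.A.M. theory for ESTwDs and the irrational case}\label{Sirr}

\subsection{The setting}
An ESTwD is an exact symplectic $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity, whose lift $F=(F_1,F_2)$ is such that each $r\mapsto F_1(x,r)$ is an increasing diffeomorphism of $\R$. Its generating function $S$ is $C^2$, superlinear in $|y-x|$ and invariant under $(x,y)\mapsto(x+1,y+1)$. It satisfies $\partial_{12}S<0$ and
$$F\big(x,-\partial_1S(x,y)\big)=\big(y,\partial_2S(x,y)\big).$$

\begin{defi}
A {\em solution of class $c$} is a continuous function $U:\R\to\R$ such that $U(x+1)=U(x)+c$ and
\begin{equation}\label{Esol}
\forall y\in\R,\quad U(y)=\min_{x\in\R}\big(U(x)+S(x,y)\big)+\alpha(c).
\end{equation}
Here $\alpha(c)$ is the only constant for which such a function exists. The {\em weak K.A.M. solutions} at cohomology $c$ are the periodic functions $U(x)-cx$. A point $x$ that realizes the minimum is a {\em predecessor} of $y$. A sequence is {\em calibrated} if each term is a predecessor of the next one.
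\end{defi}

Given a selection, we write $U_c(x)=cx+u_c(x)$. We identify functions and measures on $\T$ with their periodic lifts. The {\em full pseudograph} of $U$ is the closure of the graph of $U'$, completed by vertical segments at the jumps.

\subsection{Classical results on weak K.A.M. solutions}
We use the following facts. They are proved or recalled in \cite[Sections 2 and 4]{AZ}, quoted with the numbering of the arXiv version. For periodic orbits see also \cite{Ban}.
\begin{enumerate}[label=(\alph*)]
\item\label{Fa} The function $\alpha$ is convex, superlinear and $C^1$. Solutions of bounded class are equi-Lipschitz and equi-semi-concave, and their predecessors lie at bounded distance. A locally uniform limit of solutions is a solution; predecessors and full pseudographs pass to the limit.
\item\label{Fb} If $x$ is a predecessor of $y$, then $U'(x)$ exists and equals $-\partial_1S(x,y)$. The predecessor is unique if and only if $U'(y)$ exists, and then $U'(y)=\partial_2S(x,y)$. If $y<y'$, every predecessor of $y$ is smaller than every predecessor of $y'$. Calibrated sequences are projections of minimizing orbits and satisfy $x_n/n\to\rho(c)$ \cite[Lemmas 2.1 and 2.2]{AZ}.
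\item\label{Fc} The Mather set of rotation number $\rho(c)$ lies in the graph of $U'$, and its orbits project to calibrated sequences indexed by $\Z$. The invariant probabilities carried by the closure of this graph are the Mather measures. There is only one if $\rho(c)\notin\Q$. The Mather set of $p/q$ is the union of the minimizing orbits with $x_{n+q}=x_n+p$, and it projects injectively onto the zero set of $P_{p/q}$.
\item\label{Fd} If $\rho(c)<\rho(c')$, every full pseudograph of class $c$ is strictly below every full pseudograph of class $c'$ \cite[Proposition 2.3]{AZ}.
\item\label{Fe} Let $[a,b]=\rho^{-1}(\rho_0)$. The solutions of classes $a$ and $b$ are unique up to constants. We have $a<b$ if and only if $\rho_0\in\Q$ and $\cm(\rho_0)\neq\T$ \cite[Proposition 2.4, Theorem 4.2, Corollary 4.3]{AZ}.
\item\label{Ff} Let $a<b$ and let $(y^-,y^+)$ be a {\em gap}, i.e. a component of the complement of $\cm(\rho_0)$. Over this gap, the full pseudograph of $U_a$ is strictly below that of $U_b$. If $U$ has its class in $[a,b]$, there is $z\in[y^-,y^+]$ such that $U'=U_b'$ a.e. on $(y^-,z)$ and $U'=U_a'$ a.e. on $(z,y^+)$ \cite[Proposition 4.7 and the end of Subsection 4.2]{AZ}.
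\end{enumerate}
We also use Birkhoff's theorem \cite{Her}: essential invariant curves are Lipschitz graphs, and those that lie in a given compact set are equi-Lipschitz.

\subsection{Difference quotients}\label{ssquot}
Let $\ch$ be the set of non-decreasing functions $h:\R\to\R$ such that $h-\id$ is periodic with zero mean. They satisfy $|h-\id|\leq\frac12$. Up to its values at jumps, $h$ is determined by the probability measure $dh$ on $\T$. By Helly's theorem, every sequence in $\ch$ has a pointwise convergent subsequence. It follows that if $dh_j\to dh$ weakly, then $h_j\to h$ at the continuity points of $h$, hence in $L^s$ for $s<\infty$, and uniformly if $h$ is continuous.

Fix an ordered selection. For $c<c'$, we have
$$H_{c,c'}=\frac{U_{c'}-U_c}{c'-c}\in\ch.$$
In particular $c\mapsto u_c$ is $\frac12$-Lipschitz for the uniform norm. To prove strict differentiability at $c_0$, it is enough to prove that $dH_{c,c'}$ converges weakly as $c,c'\to c_0$.

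\begin{lemma}\label{Langle}
Assume that $c_j<c_j'$ tend to $c_0$ and that $H_j=H_{c_j,c_j'}$ converges pointwise to $h$. If $x$ is a predecessor of $y$ for $U_{c_0}$, the one-sided limits of $h$ satisfy
$$h(y-0)\leq h(x-0)+\rho(c_0)\leq h(x+0)+\rho(c_0)\leq h(y+0).$$
Hence, if $h$ is continuous at $y$, it is continuous at $x$ and $h(y)=h(x)+\rho(c_0)$.
\end{lemma}

\begin{proof}
Let $\rho_j=\big(\alpha(c_j')-\alpha(c_j)\big)/(c_j'-c_j)$, which tends to $\rho(c_0)$. Let $y'<y$ and let $x_j$ be a predecessor of $y'$ for $U_{c_j}$. Using $x_j$ as a competitor in \eqref{Esol} for $U_{c_j'}$ and subtracting, we get
$$H_j(y')\leq H_j(x_j)+\rho_j.$$
The number $\limsup x_j$ is a predecessor of $y'$ for $U_{c_0}$, so it is smaller than $x$ by \ref{Fb}. Hence $x_j\leq x'$ for some fixed $x'<x$ and all large $j$. This gives $h(y')\leq h(x')+\rho(c_0)$, and the first inequality follows.

For the last one, take $y'>y$ and a predecessor $x_j$ of $y'$ for $U_{c_j'}$. Then $H_j(y')\geq H_j(x_j)+\rho_j$ and $\liminf x_j>x$.
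\end{proof}

\begin{propos}\label{Pirr}
If $\rho(c_0)\notin\Q$, then $H_{c,c'}$ converges uniformly as $c,c'\to c_0$. Its limit $h$ is such that $dh$ is the projected Mather measure.
\end{propos}

\begin{proof}
Let $h$ be a limit point. Let $(x_n)_{n\leq0}$ be calibrated for $U_{c_0}$, with $h$ continuous at $x_0$. By Lemma \ref{Langle}, $h(x_n+m)=h(x_0)+n\rho(c_0)+m$ for all $n\leq 0$ and $m\in\Z$. So the monotone function $h$ has dense range, and it is continuous.

The points $h(x_n)$ are equidistributed modulo $1$. Hence, for $x<x'<x+1$, the sequence $(x_n)$ visits $[x,x']+\Z$ with frequency $h(x')-h(x)$. On the other hand, the empirical measures of the corresponding negative orbit converge to the Mather measure, by \ref{Fc}. This identifies $dh$, so the limit point is unique.
\end{proof}

\section{Classes close to a resonance and proof of Theorem \ref{Tres}}\label{Sres}

We fix $p/q$ and write $P=P_{p/q}$ and $[a,b]=\rho^{-1}(p/q)$. Let $M\subset\R$ be the zero set of $P$. We treat the case $c\to b^+$. The case $c\to a^-$ follows by replacing $S(x,y)$ by $S(-x,-y)$.

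\subsection{Reduction to fixed points}
Set $A(x,y)=S_q(x,y+p)-\min_zS_q(z,z+p)$, so that $P(x)=A(x,x)$. Iterating \eqref{Esol} $q$ times, we see that a solution of class $c$ satisfies
\begin{equation}\label{EA}
U(y)=\min_x\big(U(x)+A(x,y)\big)+E(c).
\end{equation}
Indeed, this holds with a constant of the form $q\alpha(c)-pc+{\rm const}$, and taking $c=a$ and $y\in M$ shows that the constant vanishes at $a$.

The minimizers in \eqref{EA} are the $q$-th predecessors of $y+p$. We call them {\em $A$-predecessors} of $y$, and we define {\em $A$-calibrated} sequences accordingly. They have the order property of \ref{Fb}, and their rotation number is
$$\delta(c)=q\rho(c)-p=E'(c).$$
Both $\delta$ and $E$ are positive for $c>b$ and tend to $0$ at $b$.

\begin{lemma}\label{LA}
Let $y\in M$. The function $A$ is $C^2$ near $(y,y)$, and analytic there if $f$ is analytic. Moreover
$$k(y)=-\partial_{12}A(y,y)>0,\qquad {\rm tr}\,DF^q=2\cosh\lambda(y)=2+\frac{P''(y)}{k(y)}.$$
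\end{lemma}

\begin{proof}
Let $(y_i)_{i\in\Z}$ be the periodic minimizing sequence with $y_0=y$. Splicing into it any minimizing segment from $y$ to $y+p$ gives a minimizing sequence, hence an orbit, which must be the same orbit. So $(y_0,\dots,y_q)$ is the only minimizing segment.

Let $Q$ be the Hessian of the action in the variables $y_1,\dots,y_{q-1}$. It is positive definite. Otherwise a null vector, extended by zeros, would be a null vector of the non-negative Hessian of a longer segment. This is impossible, because that matrix is tridiagonal with non-zero off-diagonal entries.

By compactness and the implicit function theorem, the minimizing segment is unique for nearby endpoints and is a $C^1$ (resp. analytic) function of them. The partial derivatives of $A$ are $\partial_1S$ at the first step and $\partial_2S$ at the last one, so $A$ is $C^2$ (resp. analytic). By Cramer's rule,
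$$-\partial_{12}A(y,y)=(\det Q)^{-1}\prod_{i=0}^{q-1}\big(-\partial_{12}S(y_i,y_{i+1})\big)>0,$$
where $\det Q=1$ if $q=1$. Finally, $A$ is a local generating function of $F^q-(p,0)$. So the upper right entry of $DF^q$ is $-1/\partial_{12}A$ and its trace is $-(\partial_{11}A+\partial_{22}A)/\partial_{12}A$.
\end{proof}

\begin{nota}
For $c>b$, let $U$ be any solution of class $c$. We write $E=E(c)$ and $\delta=\delta(c)$, and $z^-$ denotes any $A$-predecessor of $z$. Let $(x_n)_{n\in\Z}$ be an $A$-calibrated sequence given by an orbit of the Mather set, and let $d_n=x_n-x_{n-1}$.
\end{nota}

By \ref{Fb}, any $A$-calibrated sequence $(z_i)_{i\leq0}$ is interlaced with $(x_n)$:
\begin{equation}\label{Einter}
z_0\in[x_{n-1},x_n]\quad\Longrightarrow\quad\forall i\leq0,\ \ z_i\in[x_{n+i-1},x_{n+i}].
\end{equation}

\begin{lemma}\label{Lcomp}
We have $z^-<z$. Moreover, as $c\to b^+$:
\begin{enumerate}[label=(\roman*)]
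\item if one of $z$, $z^-$ tends to a point $y\in M$, so does the other;
\item if $z$ stays away from $M$, then $z-z^-$ stays away from $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $z^-=z$ would give $P(z)+E=0$. If $z^->z$, the iterated $A$-predecessors of $z$ increase by \ref{Fb}, which contradicts $\delta>0$.

Let $(x',y')$ be a limit of pairs $(z^-,z)$. Then $x'$ is an $A$-predecessor of $y'$ for $U_b$. For $U_b$, a point of $M$ is its own unique $A$-predecessor, and by \ref{Fb} it precedes no other point. This gives (i). If $x'=y'$, then $P(y')=0$ by \eqref{EA}. This gives (ii).
\end{proof}

We now fix $y\in M$ and write $k=k(y)$, $\lambda=\lambda(y)$. The symbol $o(1)$ refers to the limit where $c\to b^+$ and the points under consideration tend to $y$. If a point $z\in[x_{n-1},x_n]$ tends to $y$, then $z^-\leq x_{n-1}\leq z$, so Lemma \ref{Lcomp} shows that $x_{n+i}\to y$ for each fixed $i$.

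Near $y$, we have the Euler-Lagrange equation
\begin{equation}\label{EEL}
\partial_2A(x_{n-1},x_n)+\partial_1A(x_n,x_{n+1})=0.
\end{equation}
Subtract two consecutive equations. As the steps are positive, we obtain
\begin{equation}\label{EJac}
d_{n-1}+d_{n+1}=\big(2\cosh\lambda+o(1)\big)d_n.
\end{equation}
The same holds for three consecutive steps of any $A$-calibrated sequence.

Next, $U'(z)=\partial_2A(z^-,z)$ for almost every $z\in[x_{n-1},x_n]$, and
$$U(x_n)-U(x_{n-1})=E+P(x_{n-1})+\int_{x_{n-1}}^{x_n}\partial_2A(x_{n-1},z)\,dz.$$
Since $x_{n-2}\leq z^-\leq x_{n-1}$, this gives a substitute for the conservation of energy:
\begin{equation}\label{Eenergy}
E+P(x_{n-1})=\big(k+o(1)\big)\int_{x_{n-1}}^{x_n}(x_{n-1}-z^-)\,dz.
\end{equation}

\subsection{Case where $\lambda(y)=0$}

\begin{lemma}\label{Lpar}
Assume $\lambda=0$. If $c\to b^+$ and a point of $[x_{n-1},x_n]$ tends to $y$, then $m_E([x_{n-1},x_n])\to1$.
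\end{lemma}

\begin{proof}
By \eqref{EJac}, $d_{n+i}/d_n$ is bounded for each $i$. Any limit of these ratios is a non-negative affine function of $i\in\Z$, hence is identically $1$.

Let $(z_i)_{i\leq0}$ be $A$-calibrated with $z_0\in[x_{n-1},x_n]$. By \eqref{Einter} the ratios $(z_i-z_{i-1})/d_n$ are bounded, and by \eqref{EJac} any limit $(e_i)_{i\leq0}$ is affine in $i$. By \eqref{Einter} again, $|e_0+\dots+e_{1-N}-N|\leq1$ for all $N\geq1$. So $e_i\equiv1$. We have proved that $z-z^-=(1+o(1))d_n$, uniformly in $z\in[x_{n-1},x_n]$. Then \eqref{Eenergy} reads
$$E+P(x_{n-1})=\Big(\frac k2+o(1)\Big)d_n^2.$$
Equation \eqref{EEL} gives $P'(x_n)=(k+o(1))d_{n+1}-(k+o(1))d_n=o(d_n)$. As $P''(y)=0$, the oscillation of $P$ on $[x_{n-1},x_n]$ is $o(d_n^2)$. So the density of $m_E$ on this interval is $(1+o(1))/d_n$.
\end{proof}

\subsection{Case where $\lambda(y)>0$}
We then say that $y$ is hyperbolic. It is isolated in $M$, because $P''(y)>0$.

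\begin{lemma}\label{Lhyp}
Assume $\lambda>0$. Let $I$ be a compact interval that contains $y$ in its interior and no other point of $M$. As $c\to b^+$, both $m_E(I)$ and the number of $x_n$ in $I$ are equivalent to $\lambda^{-1}\log(1/E)$.
\end{lemma}

\begin{proof}
We have $m_E(I)\sim\kappa(y)\sqrt{2/P''(y)}\,\log(1/E)$ and $P''(y)=4k\sinh^2(\lambda/2)$. This is the first claim.

By Lemma \ref{Lcomp}, shrinking $I$ changes the number of points by $O(1)$. Fix $0<\lambda_-<\lambda<\lambda_+$. We take $I$ so small and $c$ so close to $b$ that the coefficient in \eqref{EJac} lies between $2\cosh\lambda_-$ and $2\cosh\lambda_+$ whenever $x_n\in I$.

We first show that the smallest step $d_m$ with $x_m\in I$ is of order $\sqrt E$. By \eqref{Eenergy} and \eqref{EJac}, $E\leq2kd_{n-1}d_n\leq Cd_n^2$ whenever $x_n\in I$. Conversely, choose $n$ with $y\in[x_{n-1},x_n]$. For $z$ in this interval, \eqref{EA} gives
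$$A(x_{n-1},x_n)+E=U(x_n)-U(x_{n-1})\leq A(x_{n-1},z)+A(z,x_n)+2E.$$
Therefore
$$E+P(z)\geq\int_{x_{n-1}}^z\int_z^{x_n}(-\partial_{12}A)\geq\frac k2(z-x_{n-1})(x_n-z).$$
Take $z$ at distance $\eps d_n$ from $y$, on the side of the farther endpoint, with $\eps\leq\frac14$. We get $E\geq(k\eps/8-C\eps^2)d_n^2$. For a small fixed $\eps$, this gives $d_n=O(\sqrt E)$.

By Lemma \ref{Lcomp}, the first and last terms in $I$ stay away from $y$, so their steps stay away from $0$. In particular $m$ is neither the first nor the last index. The ratios $r_n=d_{n+1}/d_n$ satisfy $1\leq r_m\leq2\cosh\lambda_+$ and, for $n>m$ with $x_n\in I$,
$$2\cosh\lambda_--\frac1{r_{n-1}}\leq r_n\leq2\cosh\lambda_+-\frac1{r_{n-1}}.$$
The maps $r\mapsto2\cosh\lambda_\pm-1/r$ are increasing on $[1,\infty)$, and their iterates converge geometrically to $e^{\lambda_\pm}$. The same argument applies to the left of $m$. Hence, whenever $x_n\in I$,
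$$C^{-1}e^{\lambda_-|n-m|}\sqrt E\leq d_n\leq Ce^{\lambda_+|n-m|}\sqrt E.$$
Apply this to the first and last indices. The number of points is then between $\lambda_+^{-1}\log(1/E)-O(1)$ and $\lambda_-^{-1}\log(1/E)+O(1)$.
\end{proof}

\subsection{End of the proof}
We prove a slightly more general statement, which is needed in Section \ref{Smain}. A probability $\mu$ on $\T$ is {\em adapted} to $U$ if there is an $A$-calibrated sequence $(z_i)_{i\leq0}$ with $\mu([z_{i-1},z_i))=\delta$ for all $i$. There are two examples.
\begin{itemize}
\item A projected Mather measure is adapted. Indeed, $\mu([x_{n-1},x_n))$ does not depend on $n$ by invariance, and it equals $\delta$ because $x_n/n\to\delta$.
\item If $h$ is a limit of difference quotients at $c$, as in Lemma \ref{Langle}, then $dh$ is adapted to $U_c$. It suffices to take for $z_0$ a continuity point of $h$.
\end{itemize}

\begin{propos}\label{Pres}
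The conclusion of Theorem \ref{Tres} holds whenever each $\mu_c$ is adapted to some solution of class $c$.
\end{propos}

\begin{proof}
Let $N(I)$ be the number of $x_n$ in $I$. Call a compact interval {\em admissible} if its endpoints are not hyperbolic points of $M$. This excludes at most countably many endpoints.

Let $\eps>0$. Every $y\in\R$ has a neighborhood in which each admissible interval satisfies
$$|N(I)-m_E(I)|\leq\eps\,m_E(I)+O(1)\quad\text{as }c\to b^+.$$
If $y\in M$ and $\lambda(y)=0$, this follows from Lemma \ref{Lpar}. If $I$ does not meet $M$, both $N(I)$ and $m_E(I)$ are bounded. The remaining case is Lemma \ref{Lhyp}.

Any admissible interval can be cut into finitely many such pieces. Moreover $Z(E)\to\infty$, because $P$ vanishes at least quadratically on $M$. Therefore $N(I)=m_E(I)+o(Z(E))$ for every admissible $I$.

Translate the sequence $(z_i)$ attached to $\mu_c$ by an integer, so that $z_0$ is to the right of $I$. By \eqref{Einter},
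$$\mu_c(I)=\delta\big(N(I)+O(1)\big)=\delta\big(m_E(I)+o(Z(E))\big),$$
and the same holds if the endpoints of $I$ are removed. An interval of length $1$ gives $\delta Z(E)\to1$. Then $\mu_c(I)-m_E(I)/Z(E)\to0$ for all admissible $I$, which implies the weak convergence.
\end{proof}

\section{Proof of Theorems \ref{Tmain}, \ref{TC1} and \ref{Tsharp}}\label{Smain}

\subsection{Solutions in a plateau}
We keep the notations of Section \ref{Sres} and assume $a<b$. Let $g$ be the increasing bijection of $M$ induced by $F$. It satisfies $g^q=\id+p$ and permutes the gaps $J=(y_J^-,y_J^+)$.

Let $B=U_b-U_a$. By \ref{Fc} and \ref{Ff}, $B'=0$ on $M$ and $B$ is increasing on each gap. Set $\ell_J=B(y_J^+)-B(y_J^-)>0$, and let $\zeta_J:[0,\ell_J]\to\overline J$ be the inverse of $B-B(y_J^-)$. Sums over $J$ will run over the gaps in $\T$, so that $\sum\ell_J=b-a$. By calibration,
\begin{equation}\label{EB}
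B\circ g-B=\alpha(b)-\alpha(a)\quad\text{on }M.
\end{equation}
Hence $\ell_{gJ}=\ell_J$. We need the following converse to \ref{Ff}.

\begin{lemma}\label{Lglue}
Let $t_J\in[0,\ell_J]$ satisfy $t_{gJ}=t_{J+1}=t_J$. Let $U$ be a Lipschitz function with $U'=U_b'$ a.e. on the intervals $\big(y_J^-,\zeta_J(t_J)\big)$ and $U'=U_a'$ a.e. elsewhere. Then $U$ is a solution of class $c=a+\sum t_J$.
\end{lemma}

\begin{proof}
The function $D=U-U_a$ satisfies $D(x+1)=D(x)+c-a$. Its increment between two points of $M$ is the sum of the $t_J$ for the gaps between them. So $D\circ g-D$ is constant on $M$. Iterating $q$ times, we find
\begin{equation}\label{ED}
D\circ g-D=\frac pq(c-a)=\alpha(c)-\alpha(a)\quad\text{on }M.
\end{equation}
Let $K=[y^-,y^+]$ be either the closure of a gap or a point of $M$. Put $gK=[g(y^-),g(y^+)]$ and
$$V_K=\min\big(U_b+(U-U_b)(y^-),\ U_a+(U-U_a)(y^+)\big).$$
By construction $U=V_K$ on $K$. Since $U-U_b$ is non-increasing and $U-U_a$ is non-decreasing, $U\geq V_K$ everywhere. By \eqref{Esol} for $U_a$ and $U_b$, together with \eqref{EB} and \eqref{ED},
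$$\min_x\big(V_K(x)+S(x,y)\big)+\alpha(c)=V_{gK}(y).$$
If $y\in gK$, its predecessors for $U_a$ and $U_b$ lie in $K$ by \ref{Fb}. So the minimum is attained in $K$, and it does not change when $V_K$ is replaced by $U$. As $V_{gK}(y)=U(y)$, we get \eqref{Esol} on $gK$. These sets cover $\R$.
\end{proof}

Let $\Sigma\subset\ell^1$ be the convex set of $g$-invariant probability vectors indexed by the gaps in $\T$. Let $w:(a,b)\to\Sigma$ be continuous, with
\begin{equation}\label{Ew}
\int_a^bw_J(c)\,dc=\ell_J\quad\text{for all }J.
\end{equation}
With $t_J(c)=\int_a^cw_J$, Lemma \ref{Lglue} gives an ordered family of solutions $U_c$, $c\in[a,b]$. The change of variable $x=\zeta_J(t_J(\sigma))$ in each gap shows that
\begin{equation}\label{Emu}
d(U_{c'}-U_c)=\int_c^{c'}\mu_\sigma\,d\sigma,\qquad\text{where }\ \mu_\sigma=\sum_Jw_J(\sigma)\,\delta_{\zeta_J(t_J(\sigma))}.
\end{equation}
The map $\sigma\mapsto\mu_\sigma$ is weakly continuous on $(a,b)$. The constant choice $w_J=\ell_J/(b-a)$ gives the selection of \cite{AZ}.

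\begin{lemma}\label{Lmatch}
Assume that $M$ has empty interior. Let $\nu$ be a $g$-invariant probability on $\cm(p/q)$. Then $w$ can be chosen so that $\mu_c\to\nu$ as $c\to a^+$ and as $c\to b^-$.
\end{lemma}

\begin{proof}
The points $y_J^-$ are dense in $M$, and so are the points $y_J^+$. Approximate $\nu$ by finitely supported measures and average over the $q$ iterates of $g$. This gives finitely supported $v^n,\bar v^n\in\Sigma$, $n\geq1$, such that
$$\sum_Jv^n_J\,\delta_{y_J^-}\to\nu,\qquad\sum_J\bar v^n_J\,\delta_{y_J^+}\to\nu.$$
Choose $\eps_n$ decreasing to $0$ so that, for each $J$ in the support of $v^n$, $v^{n+1}$, $\bar v^n$ or $\bar v^{n+1}$,
$$\eps_n<\frac{\ell_J}2,\qquad\zeta_J(\eps_n)-y_J^-<\frac1n,\qquad y_J^+-\zeta_J(\ell_J-\eps_n)<\frac1n.$$
Let $v,\bar v:(0,\eps_1]\to\Sigma$ take the values $v^n,\bar v^n$ at $\eps_n$ and be affine in between. Let $\chi(\eps)=\max(0,1-\eps/\eps_1)$, and set
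$$v_J^*=\frac1{b-a-\eps_1}\Big(\ell_J-\int_0^{\eps_1}\chi\,(v_J+\bar v_J)\Big).$$
The functions $v_J$ and $\bar v_J$ vanish for $\eps\geq\ell_J/2$, so $v_J^*\geq0$. Also $\sum v_J^*=1$, so $v^*\in\Sigma$. The path
$$w(c)=\chi(c-a)\,v(c-a)+\chi(b-c)\,\bar v(b-c)+\big(1-\chi(c-a)-\chi(b-c)\big)v^*$$
takes its values in $\Sigma$ and satisfies \eqref{Ew}. Since $t_J(c)\leq c-a$ and $\ell_J-t_J(c)\leq b-c$, the choice of the $\eps_n$ gives both limits.
\end{proof}

\subsection{Proof of Theorem \ref{Tmain}}
Since $\kappa$ is continuous and positive, the convergence in the definition of tameness is equivalent to the convergence of $m_E/Z(E)$. If $P\equiv0$, this measure does not depend on $E$. So, for tame $p/q$, we can define
$$\nu_{p/q}=\lim_{E\to0^+}\frac{m_E}{Z(E)}.$$
It is carried by $\cm(p/q)$, because $Z(E)\to\infty$.

It is also $g$-invariant. Indeed, by Theorem \ref{Tres} it is the projection of a limit of Mather measures with classes tending to $b$. This limit is $f$-invariant and is carried by the full pseudograph of $U_b$. Above $\cm(p/q)$, this pseudograph is the Mather set.

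\medskip
{\em Construction.} For $c\in\ci$ there is only one choice of $u_c$. In the plateau of a tame $p/q$, we use Lemma \ref{Lmatch} with $\nu=\nu_{p/q}$. In the other plateaus we take $w$ constant. We normalize all solutions so that $\int_\T u_c=0$. By \ref{Fd}, this selection is ordered.

Let $G$ be the set of classes that have an irrational rotation number or are interior to a plateau. Its complement is countable. By Proposition \ref{Pirr} and \eqref{Emu}, the measures $dH_{c,c'}$ have a limit $\mu_{c_0}$ as $c,c'\to c_0\in G$. For $\varphi\in C^0(\T)$, the function $c\mapsto\int_\T\varphi\,U_c'$ is Lipschitz, with derivative $\int\varphi\,d\mu_c$ on $G$. Therefore
\begin{equation}\label{Eaver}
dH_{c,c'}=\frac1{c'-c}\int_c^{c'}\mu_\sigma\,d\sigma\quad\text{for all }c<c'.
\end{equation}

Now let $c_0\notin G\cup\ce$. Then $c_0$ is an endpoint of $[a,b]=\rho^{-1}(p/q)$, where $p/q$ is tame and possibly $a=b$. When $\sigma\in G$ tends to $c_0$, we have $\mu_\sigma\to\nu_{p/q}$. Outside $[a,b]$ this is Proposition \ref{Pres}, since $\mu_\sigma$ is adapted. Inside it is Lemma \ref{Lmatch}. By \eqref{Eaver}, $dH_{c,c'}\to\nu_{p/q}$ as $c,c'\to c_0$.

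In view of Subsection \ref{ssquot}, this proves (1). If $c_0\in\ci$ has a rational rotation number, then $P\equiv0$ and $\nu_{p/q}$ has no atom, so the convergence is uniform. With Proposition \ref{Pirr}, this gives (2) and (4). Point (3) is Lemma \ref{Langle}.

\medskip
{\em Converse.} Let $[a,b]=\rho^{-1}(p/q)$ be a plateau. Assume that some selection is strictly differentiable at $b$ in the sense of distributions; the case of $a$ is symmetric. We must show that $p/q$ is tame. Let $\nu$ be the limit of the distributions $(U'_{c'}-U'_c)/(c'-c)$ as $c,c'\to b$.

All selections agree at the classes with irrational rotation number, and these classes form a set without isolated points. By Proposition \ref{Pirr}, their projected Mather measures are limits of such difference quotients. So these measures tend to $\nu$ as the class tends to $b^+$, and $\nu$ is a probability.

To each $c>b$, associate $c'>c$ with $\rho(c')\notin\Q$, in such a way that $\delta(c')/\delta(c)\to1$ as $c\to b^+$. Then $c'\to b$. We have $m_{E(c')}\leq m_{E(c)}$, and the total masses are equivalent by Theorem \ref{Tres}. Hence the difference of the two normalized measures tends to $0$. By Theorem \ref{Tres} again, $m_{E(c')}/Z(E(c'))\to\nu$. Since $E(c)$ takes all small positive values, $m_E/Z(E)\to\nu$ as $E\to0^+$.

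Suppose that $\cm(p/q)$ contains an open interval $O$. On $O$, the density of $m_E/Z(E)$ is at least $\min\kappa/\max\kappa$, so $\nu$ does not vanish on $O$. But for $c,c'\in[a,b]$ we have $U'_c=U'_{c'}$ on $O$ by \ref{Fc}, so $\nu$ vanishes on $O$. This contradiction shows that $p/q$ is tame.\qed

\subsection{Proof of Theorem \ref{TC1}}
The equivalences follow from Theorem \ref{Tmain}, because (3) means that $\ce=\varnothing$.

Suppose that $P$ has finitely many zeros $y_i$ in $\T$, with $P(x)\sim\gamma_i(x-y_i)^{2n_i}$ and $\gamma_i>0$. The integral of $(E+P)^{-1/2}$ near $y_i$ is equivalent to $C_i\log(1/E)$ if $n_i=1$, and to $C_iE^{\frac1{2n_i}-\frac12}$ if $n_i\geq2$, with $C_i>0$. It is bounded away from the zeros. So the normalized measures converge, and $p/q$ is tame.

By Lemma \ref{LA}, this covers the hyperbolic case. If $f$ is analytic, the same lemma shows that $P$ is analytic near each of its zeros. The set of zeros of infinite order is then open and closed in $\T$. So either $P\equiv0$, or $P$ has finitely many zeros, each of finite even order. In both cases $p/q$ is tame. The $C^\infty$ examples are in Appendix \ref{App}.\qed

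\subsection{Proof of Theorem \ref{Tsharp}}
(1) If $f$ is $C^0$-integrable, then $u$ is $C^1$ by \cite{AZ1}; see \cite[Theorem 1.6]{AZ}. Conversely, assume that $\partial u/\partial c$ exists everywhere and that there is a plateau $[a,b]$. Fix a gap $J$. By \ref{Ff}, for $c\in[a,b]$ there is $t(c)\in[0,\ell_J]$ such that
$$\forall x\in\overline J,\quad(U_c-U_a)(x)-(U_c-U_a)(y_J^-)=\min\big(B(x)-B(y_J^-),\,t(c)\big).$$
Taking $x=y_J^+$, we see that $t$ is differentiable, with $t(a)=0$ and $t(b)=\ell_J$. So there is $c_0$ with $0<t(c_0)<\ell_J$ and $t'(c_0)\neq0$. For $x=\zeta_J(t(c_0))$, the right-hand side is not differentiable at $c_0$, a contradiction.

So there is no plateau. Then the classes with rational rotation number are dense, and by \ref{Fc} and \ref{Fe} their pseudographs are invariant graphs. By Birkhoff's theorem and \ref{Fa}, all the full pseudographs are invariant graphs. They are disjoint by \ref{Fd}. They depend continuously on $c$ and cover $\A$ by \cite[Theorem 1.3]{AZ}. Hence $f$ is $C^0$-integrable.

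\medskip
(2) Here $\cm(p/q)$ is finite and $Z(E)\sim C\log(1/E)$. By Theorem \ref{Tres}, $E'=\delta\sim1/Z(E)$ as $c\to b^+$. Integrating gives $c-b\sim CE\log(1/E)$, so $\delta(c)\sim1/\big(C|\log(c-b)|\big)$.

Let $z\notin M$ be a point where $U_b$ is differentiable. Its first two $A$-predecessors for $U_b$ are unique and lie in the same gap. Let $K$ be a compact interval of this gap with these three points in its interior. For $c$ close to $b$, the first two $A$-predecessors of $z$ for $U_c$ lie in $K$. By \eqref{Einter}, $K$ then contains some $[x_{n-1},x_n]$. So the projected Mather measures satisfy $\mu_c(K)\geq\delta(c)$.

Let $\varphi\geq0$ be smooth, equal to $1$ on $K$ and to $0$ on $M$. Consider a selection that is $C^1$ in the sense of distributions. The derivative of $c\mapsto\int_\T\varphi\,U_c'$ is $\int\varphi\,d\mu_c\geq\delta(c)$ at the classes $c>b$ close to $b$ with $\rho(c)\notin\Q$. At $b$ it is $\int\varphi\,d\nu_{p/q}=0$. So it is not H\"older at $b$.\qed

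\section{A Denjoy leaf: proof of Theorem \ref{TDenjoy}}\label{SDenjoy}

The notations of this section are independent of the previous ones. We conjugate a linear twist by a sequence of maps supported in thin towers. Each conjugacy stretches a small interval of the zero section by a fixed factor, but changes the twist map very little in the $C^1$ topology.

\subsection{Slowly varying linear maps}
Let $\gamma=1-2^{-12}$ and $\Pi=[-\gamma,2]\times[-18,18]$. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. For $L$ large, $(a,b)\in\Pi$ and $\zeta=(x,W)\in\R^2$, set
$$s(\zeta)=\chi\Big(\frac{\log|\zeta|}L\Big),\qquad\Gamma_{a,b}(\zeta)=\frac{xW}{\sqrt{1+s(\zeta)a}}+\frac{s(\zeta)\,b\,W^2}{2(1+s(\zeta)a)}.$$
We use $\Gamma=\Gamma_{a,b}$ as a generating function:
$$\pi_-(\zeta)=(x,\partial_x\Gamma),\qquad\pi_+(\zeta)=(\partial_W\Gamma,W),\qquad\Lambda_{a,b}=\pi_+\circ\pi_-^{-1}.$$
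When $s$ is frozen, $\Gamma$ is a quadratic form with Hessian $Q_{a,b}(s)$, and the same formulas define a linear map $B_{a,b}(s)$ of the $(x,w)$-plane. This map is upper triangular with determinant $1$. It acts on the slope $\xi=x/w$ by
\begin{equation}\label{Eslope}
\xi\longmapsto\frac{\xi+sb}{1+sa}.
\end{equation}

\begin{lemma}\label{Lslow}
For $L$ large, the following holds, with constants that depend only on $\chi$.
\begin{enumerate}
\item $\Lambda_{a,b}$ is a smooth area preserving diffeomorphism, compactly supported in the open disc of radius $e^L$, and $\Lambda_{0,0}=\id$.
\item It preserves the horizontal axis, and $\Lambda_{a,b}(x,0)=\big(x/\sqrt{1+a},0\big)$ for $|x|\leq1$.
\item If $\eps=|a'-a|+|b'-b|$ is small, then at every point there is $s\in[0,1]$ such that
$$D\big(\Lambda_{a',b'}\circ\Lambda_{a,b}^{-1}\big)=B_{a',b'}(s)B_{a,b}(s)^{-1}+O(\eps/L).$$
\end{enumerate}
\end{lemma}

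\begin{proof}
We have $D^js=O(L^{-1}|\zeta|^{-j})$ for $j=1,2,3$. Hence
$$D^2\Gamma_{a,b}=Q_{a,b}(s(\zeta))+R_{a,b}(\zeta),\qquad D^3\Gamma_{a,b}=O(L^{-1}|\zeta|^{-1}),$$
where $R_{a,b}$ and its first derivatives in $(a,b)$ are $O(1/L)$. For $L$ large, $\partial_{xW}\Gamma\geq\frac12$. So $\pi_\pm$ are uniformly bi-Lipschitz diffeomorphisms, equal to the identity for $|\zeta|\geq e^{L/2}$, and they have the same Jacobian $\partial_{xW}\Gamma$. This gives (1). Point (2) is read on the formulas at $W=0$.

For (3), primes refer to $(a',b')$. Let $z=\pi_-(\zeta)=\pi_-'(\zeta')$. As $\pi_-'(\zeta)-\pi_-(\zeta)=O(\eps|\zeta|)$, we have $\zeta'-\zeta=O(\eps|\zeta|)$. Put $s=s(\zeta)$, $Q=Q_{a,b}(s)$, $Q'=Q_{a',b'}(s)$ and $R=R_{a,b}(\zeta)$. The bounds above give
$$D^2\Gamma(\zeta)=Q+R,\qquad D^2\Gamma'(\zeta')=Q'+R+O(\eps/L).$$
Now $D\Lambda(z)=\Theta(D^2\Gamma(\zeta))$, where $\Theta$ is a smooth function on the symmetric matrices with positive off-diagonal entry, and $\Theta(Q)=B_{a,b}(s)$. The smooth function
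$$\Theta(Q'+R)\Theta(Q+R)^{-1}-\Theta(Q')\Theta(Q)^{-1}$$
vanishes for $R=0$ and for $Q'=Q$. So it is $O(|R|\,|Q'-Q|)=O(\eps/L)$.
\end{proof}

\subsection{The towers}
Let $\omega=(\sqrt5-1)/2$, so that ${\rm dist}(j\omega,\Z)\geq1/(3|j|)$ for all integers $j\neq0$. Let $f_0(\theta,r)=(\theta+\omega+r,r)$. For $n\geq n_0$, with $n_0$ large, set
$$T_n=2^{4n},\qquad R_n=2^{-5n},\qquad\sigma_n=2^{-6n},\qquad L_n=\log(R_n/\sigma_n)=n\log2.$$
In the coordinates $(x,w)$ defined by $(\theta,r)=(\sigma_nx,\sigma_nw/T_n)$, the disc of radius $e^{L_n}$ is the ellipse
$$D_n=\{\theta^2+T_n^2r^2\leq R_n^2\}.$$
The {\em $n$-th tower} is the union of the {\em floors} $f_0^t(D_n)$, for integers $|t|\leq3T_n$. The floor $t$ projects within $4R_n$ of $t\omega$, and these points $t\omega$ are $1/(18T_n)$-separated in $\T$. So the floors of one tower are disjoint.

Call $t$ {\em good} if its floor meets no tower of index $m<n$. Fix the floor $j$ of the $m$-th tower. By the separation, it meets at most $2\cdot8R_m\cdot18T_n$ floors $t\neq j$ of the $n$-th tower. For $n_0$ large, the sum over $j$ and $m$ is at most
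$$\sum_{m\geq n_0}7T_m\cdot288\,R_mT_n\leq T_n/4.$$
The case $t=j$ occurs only for $|t|\leq3T_n/16$. Write $T=T_n$. Then each of the intervals $[-T,0)$, $(0,T]$, $(2T,3T]$ contains at least $T/2$ good times.

Let $p_1,p_2,p_3$ be the uniform probabilities on these three sets of good times, and $\tau_1<\tau_2<\tau_3$ their means. Set
$$\gamma'=\gamma\,\frac{\tau_2-\tau_1}{\tau_3-\tau_2}\in(0,2],\qquad e=\gamma(p_2-p_1)+\gamma'(p_2-p_3).$$
The sequence $(e_t)$ is supported on good times, $|e_t|\leq6/T$, $\sum|e_t|\leq 6$, and $\sum e_t=\sum te_t=0$. Define
$$a_t=\sum_{j\leq t}e_j,\qquad b_t=-\frac1T\sum_{j\leq t}je_j.$$
Then $(a_t,b_t)\in\Pi$, $a_0=-\gamma$, and $(a_t,b_t)=(0,0)$ for $t<-T$ and for $t\geq3T$.

Let $\Lambda_t=\Lambda_{a_t,b_t}$, with $L=L_n$, seen as a diffeomorphism of $D_n$. Let $\Psi_n$ be equal to $f_0^t\circ\Lambda_t\circ f_0^{-t}$ on the floor $t$, and to the identity outside the tower. It is smooth, it preserves the area and the zero section, and by Lemma \ref{Lslow}(2),
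\begin{equation}\label{EI}
\Psi_n(I_n)=I_{n-1},\qquad\text{where }I_n=(-2^{-6n},2^{-6n})\times\{0\}.
\end{equation}

\begin{lemma}\label{Lkick}
The map $K_n=\Psi_n\circ f_0\circ\Psi_n^{-1}\circ f_0^{-1}$ is supported in the good floors of the $n$-th tower, and $\|K_n-\id\|_{C^1}\leq C/n$, with $C$ independent of $n$ and $n_0$.
\end{lemma}

\begin{proof}
The map $K_n$ is the identity outside the tower. On the floor $t$, it equals $f_0^t\circ\Lambda_t\circ\Lambda_{t-1}^{-1}\circ f_0^{-t}$, which is the identity if $e_t=0$. The floors have diameter $O(R_n)$, so it remains to estimate the derivative.

In the coordinates $(x,w)$, the matrix of $Df_0^t$ is $N=\left(\begin{smallmatrix}1&t/T\\0&1\end{smallmatrix}\right)$, which is bounded. Write $B_t=B_{a_t,b_t}(s)$. By Lemma \ref{Lslow}(3), the matrix of $DK_n$ in these coordinates is
$$NB_tB_{t-1}^{-1}N^{-1}+O\Big(\frac1{TL_n}\Big).$$
We have $b_t-b_{t-1}=-\frac tT(a_t-a_{t-1})$. By \eqref{Eslope}, this implies that $B_tB_{t-1}^{-1}$ fixes the slope $-t/T$, which $N$ sends to the vertical. So $NB_tB_{t-1}^{-1}N^{-1}$ is {\em diagonal}, and it is $I+O(1/T)$. Returning to the coordinates $(\theta,r)$ leaves a diagonal matrix unchanged and multiplies the error by at most $T$. Hence $DK_n=I+O(1/T)+O(1/L_n)$.
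\end{proof}

\subsection{Passing to the limit}
Let $\Phi_n=\Psi_{n_0}\circ\dots\circ\Psi_n$ and $f_n=\Phi_n\circ f_0\circ\Phi_n^{-1}$. The support of $K_n$ avoids the earlier towers, so $K_n$ commutes with $\Phi_{n-1}$. Therefore
$$f_n=\Phi_{n-1}\circ K_n\circ f_0\circ\Phi_{n-1}^{-1}=K_n\circ f_{n-1}=K_n\circ\dots\circ K_{n_0}\circ f_0.$$
The $K_n$ have disjoint supports. By Lemma \ref{Lkick}, their products converge in the $C^1$ topology to a compactly supported map $K$, with $\|K-\id\|_{C^1}\leq C/n_0$. For $n_0$ large, $f=K\circ f_0$ is an area preserving $C^1$ twist diffeomorphism, isotopic to the identity. It equals $f_0$ for large $|r|$, so it is exact. It preserves the zero section.

\medskip
{\em The map $f$ is $C^0$-integrable.} The support of $\Psi_n$ lies in $\{|r|\leq R_n/T_n\}$. So, for each $\eps>0$, the restriction of $\Phi_n$ to $\{|r|\geq\eps\}$ is independent of $n$ for $n$ large. For $c\neq0$, we thus obtain an essential curve $\mathcal C_c=\Phi_n(\T\times\{c\})$. It is invariant by $f_n$ for all large $n$, hence by $f$. By Birkhoff's theorem it is a graph, with a Lipschitz constant that is uniform for $|c|\leq1$.

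The curves $\mathcal C_c$ with $|c|\geq\eps$ foliate the complement of the open annulus between $\mathcal C_{-\eps}$ and $\mathcal C_\eps$. The curve $\mathcal C_c$ does not meet the zero section, and the area between them is $|c|$. Being equi-Lipschitz, these graphs converge uniformly to the zero section as $c\to0$. Together with the zero section, they form a $C^0$ foliation of $\A$ by invariant graphs.

\medskip
{\em The zero section is a Denjoy leaf.} On it, each $f_n$ is conjugate to the rotation by $\omega$, so $f$ has rotation number $\omega$. Let $I=I_{n_0-1}$. By \eqref{EI}, $I=\Phi_n(I_n)$ for all $n\geq n_0$. Fix $j\neq0$. For $n$ large, $f_0^j(I_n)\cap I_n=\varnothing$, hence $f_n^j(I)\cap I=\varnothing$. As $I$ is open in the zero section, it follows that $f^j(I)\cap I=\varnothing$. So $I$ is a wandering interval.\qed

\appendix

\section{Examples}\label{App}

In both examples $S(x,y)=\frac12(y-x)^2+V(x)$, with $V\in C^\infty(\T)$ and $\min V=0$. Then $P_0=V$. We show that $0$ can fail to be tame through either of the two conditions.

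\subsection{An interval of minimizing fixed points}
Take $V\not\equiv0$ that vanishes on an interval. Then $0$ is not tame, by definition.

\subsection{Two minimizing fixed points with oscillating weights}
For $t>0$, let $\phi(t)=t(2+\sin\log t)$. Then $\phi'\in[2-\sqrt2,2+\sqrt2]$, and the derivatives of $\phi^{-1}$ grow at most polynomially at $0$. So there is a $C^\infty$ function $V$, positive outside $\{0,\frac12\}$, such that for small $t>0$
$$V(\pm t)=V\big(\tfrac12\pm\phi(t)\big)=e^{-1/t}.$$
Write $E=e^{-1/\sigma}$ and let $\sigma\to0^+$. For fixed $\eps>0$, the quantity $\sqrt{E/(E+e^{-1/t})}$ tends to $1$ uniformly for $t\leq(1-\eps)\sigma$, and it is $o(\sigma)$ uniformly for $t\geq(1+\eps)\sigma$. Hence the integrals of $(E+V)^{-1/2}$ near $0$ and near $\frac12$ are equivalent to $2\sigma E^{-1/2}$ and $2\phi(\sigma)E^{-1/2}$. Their ratio is equivalent to $2+\sin\log\sigma$, which has no limit. So $0$ is not tame, although $\cm(0)$ has only two points.

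\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, {\em New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.

\bibitem{Arn} M.-C. Arnaud, {\em A nondifferentiable essential irrational invariant curve for a $C^1$ symplectic twist map}, J. Mod. Dyn. {\bf 5} (2011), 583--591.

\bibitem{ASZ} M.-C. Arnaud, X. Su and M. Zavidovique, {\em Integrability for conformally symplectic systems}, arXiv:2609.06039.

\bibitem{AZ0} M.-C. Arnaud and M. Zavidovique, {\em On the transversal dependence of weak K.A.M. solutions for symplectic twist maps}, arXiv:1809.02372.

\bibitem{AZ1} M.-C. Arnaud and M. Zavidovique, {\em Actions of symplectic homeomorphisms/diffeomorphisms on foliations by curves in dimension 2}, Ergodic Theory Dynam. Systems {\bf 43} (2023); arXiv:2011.01546.

\bibitem{AZ} M.-C. Arnaud and M. Zavidovique, {\em Weak K.A.M. solutions and minimizing orbits of twist maps}, arXiv:2209.11544.

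\bibitem{Ban} V. Bangert, {\em Mather sets for twist maps and geodesics on tori}, Dynamics Reported {\bf 1} (1988), 1--56.

\bibitem{DS} J. Du and X. Su, {\em Singular dynamics for discrete weak K.A.M. solutions of exact twist maps}, arXiv:2403.01141.

\bibitem{EG} L.~C. Evans and D. Gomes, {\em Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. {\bf 157} (2001), 1--33.

\bibitem{Her} M.~R. Herman, {\em Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol. 1}, Ast\'erisque {\bf 103--104} (1983).

\bibitem{MTY} H. Mitake, H.~V. Tran and Y. Yu, {\em Rate of convergence in periodic homogenization of Hamilton-Jacobi equations: the convex setting}, arXiv:1801.00391.

\bibitem{Rob} R.~C. Robinson, {\em Generic properties of conservative systems}, Amer. J. Math. {\bf 92} (1970), 562--603.

\bibitem{SX} T. Shi and J. Xue, {\em On Aubry's completeness conjecture}, arXiv:2605.00305.

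\bibitem{SZZ} A. Sorrentino, J. Zhang and S. Zhu, {\em Statistical regularity and linear response of Mather measures for Tonelli Lagrangian systems}, arXiv:2603.11576.

\bibitem{Wan} L. Wang, {\em Nondifferentiability on irrational invariant graphs of smooth area-preserving twist maps}, arXiv:2611.16294.

\bibitem{Zav} M. Zavidovique, {\em Discrete and continuous weak KAM theory: an introduction through examples and its applications to twist maps}, arXiv:2308.06356.

\bibitem{Zha} J. Zhang, {\em Global behaviors of weak KAM solutions for exact symplectic twist maps}, arXiv:2004.02078.

\end{thebibliography}

\end{document}
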